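\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}

\title{How many associations can one hidden bias explain?\\ Optimal sensitivity analysis for false discovery proportions in matched observational studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many of the associations in a paired observational study a single hidden bias can explain, and present a sensitivity analysis that attains this limit. Given a list of outcomes, the method bounds the number on which the treatment has no positive effect. It is valid in finite samples for hypotheses of non-positive individual effects, extends to Neyman's hypotheses about average effects, and allows multiple controls and arbitrary dependence among outcomes. In pairs, no method valid for Neyman's hypotheses has a larger design sensitivity, and the sample size needed to reach the limit does not grow with the length of the list. When $s$ of $K$ independent outcomes have a small but detectable standardized effect $\tau$, there is a sharp threshold. Allowing for a bias $\Gamma$, nearly all $s$ can be found with false discovery proportion at most $q$ if $qs\tau^2>b_\Gamma^2$, and almost none if $qs\tau^2<b_\Gamma^2$, where $b_\Gamma$ is explicit and $b_\Gamma^2\sim(\log\Gamma)/2$. The bound is computable in polynomial time at any fixed resolution. Without that concession, approximating it is NP-hard for every valid method.
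\end{abstract}

\section{On Many Findings and One Bias}

An association in an observational study can always be attributed to bias in who was treated, and a sensitivity analysis reports how large that bias would need to be. For a weak association the answer is discouraging: a small bias suffices, however large the sample. Fisher's advice, as recorded by Cochran (1965), was to make theories elaborate. A critic who dismisses one finding needs a bias related to one outcome. A critic who dismisses a thousand findings needs a single bias that accounts for all of them. How many can he account for?

Cohen, Olson and Fogarty (2020) cast this contest as a game in which the critic chooses the bias and the investigator chooses a combination of outcomes. Their test is optimal, within a class of combinations, for the claim that at least one outcome is affected. Finer claims are reached by closed testing. They left two problems open. The first was to allow for hidden bias in a test that is exact for non-positive individual effects and asymptotically valid for Neyman's hypothesis about average effects. The second was the exponential cost of closed testing, which rules out studies with thousands of outcomes.

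We address both problems while answering the question above. We bound the number of false findings on a list, in finite samples and for both kinds of hypothesis. For pairs and Neyman's hypotheses we show that the bound is asymptotically the best that any method can give, whatever the number of outcomes and the dependence among them. For independent outcomes with small standardized effect $\tau$, a bias $\Gamma$ can explain about $b_\Gamma^2/\tau^2$ associations and no more, where $b_\Gamma^2$ grows only logarithmically in $\Gamma$. Findings that are individually sensitive to trivial biases can therefore be jointly insensitive to enormous ones. We also show when the exponential cost can be removed and when it cannot.

The closest work is that of Lin and Fogarty (2025). They bound false discovery proportions under hidden bias by integer programming, building on Fogarty and Small (2016) and Goeman and Solari (2011), and observe that a claim about a fraction of outcomes can be more robust than a claim about any one. Rosenbaum (2004) showed that coherence raises design sensitivity, and Karmakar and Small (2020) studied partial corroboration of elaborate theories. Recent multivariate analyses of sharp nulls include Bekerman et al.\ (2026) and Frazier, Heng and Zhou (2026). Neyman's hypothesis has been treated under hidden bias for one outcome (Fogarty, 2020, 2023), and in experiments for several (Cohen and Fogarty, 2022; Fogarty, 2026). Wang et al.\ (2017) and Zheng et al.\ (2024) exploit many outcomes through factor models, which we do not assume. To our knowledge, neither the limit over all valid methods nor its attainment independently of dimension was previously known.

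\section{Hidden Bias in Matched Observational Studies}
\subsection{Matched sets with many outcomes}

There are $I$ matched sets. Set $i$ contains $n_i\ge2$ individuals, of whom individual $J_i$ is treated and the rest are controls. Write $n=\max_in_i$. Individual $j$ has potential outcomes $r_{Tij},r_{Cij}\in\mathbb R^K$, and $\cF_i$ collects the potential outcomes and covariates of set $i$, measured or not. The $(\cF_i,J_i)$ are independent across $i$. The $\cF_i$ may be fixed, as in randomization inference, or sampled from a population.

Let $\varrho_{ij}=\pr(J_i=j\mid\cF_i)$. The model of Rosenbaum (2002, Ch.~4) states that
\begin{equation}\label{model}
\varrho_{ij}\le\Gamma\varrho_{ij'}\qquad\text{for all }i,j,j'.
\end{equation}
We take $\Gamma>1$ throughout. Following Fogarty (2023), we express the bias through inverse probability weights $\omega_i=1/(n_i\varrho_{iJ_i})$. These satisfy $E(\omega_i)=1$ and
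\[
\ell=\frac{1+(n-1)/\Gamma}{n}\ \le\ \omega_i\ \le\ u=\frac{1+(n-1)\Gamma}{n}.
\]
Put $\chi=(u-1)(1-\ell)$, which equals $(\Gamma-1)^2/(4\Gamma)$ for pairs.

\subsection{Two hypotheses for each outcome}

For outcome $k$, the hypothesis of non-positive individual effects (Caughey et al., 2023) and Neyman's hypothesis are
\[
H_k:\ r_{Tijk}\le r_{Cijk}\ \text{ for all }i,j;\qquad
\bar H_k:\ \sum_{i,j}E(r_{Tijk}-r_{Cijk})\le0 .
\]
Fix $B>0$, let $c_B(y)=\max\{-B,\min(y,B)\}$, and define the observed scores
\[
Y_{ik}=\frac{n_i}{n(n_i-1)}\sum_{j\ne J_i}c_B(r_{TiJ_ik}-r_{Cijk}),\qquad |Y_{ik}|\le B .
\]
In a pair, $Y_{ik}$ is the treated-minus-control difference clipped at $\pm B$. Let $Y_i=(Y_{i1},\ldots,Y_{iK})^T$, and set
\[
\theta_k=I^{-1}\sum_iE(\omega_iY_{ik}),\qquad \cN=\{k:\theta_k\le B/I\}.
\]
The set $\cN$ contains the true hypotheses of both kinds.

\begin{lemma}\label{nulls}
Outcome $k$ belongs to $\cN$ in each of the following cases:
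(i) $H_k$ holds;
(ii) $\bar H_k$ holds and $|r_{Tijk}-r_{Cij'k}|\le B$ for all $i$ and $j\ne j'$;
(iii) $\bar H_k$ holds and
\[
M_k=\frac1{nI}\sum_i\frac1{n_i-1}\sum_{j\ne j'}E\{(r_{Tijk}-r_{Cij'k})^4\}\le B^4/I .
\]
\end{lemma}

With $B=I^{1/3}$, the moment condition in (iii) holds for all large $I$ if fourth moments are bounded. All proofs are in the Supplementary Material.

\section{Counting the Findings That Bias Can Explain}
\subsection{The critic's weights}

Given $t>0$, let $\delta=u(2t/I)^{1/2}$, and write $\bar w$ for the mean of $w_1,\ldots,w_I$. The critic may choose any weights in
\[
\hat\cW=\{w\in[\ell,u]^I:|\bar w-1|\le\delta\},
\]
which yield adjusted means $m(w)=I^{-1}\sum_iw_iY_i$. For a set $N$ of outcomes, write $x_N$ for the corresponding subvector of $x$, and $x_+$ for the coordinatewise positive part. The norm $\|\cdot\|$ is Euclidean. The evidence against dismissing all of $N$ is the value of the game
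\begin{equation}\label{game}
a(N)=\min_{w\in\hat\cW}\ \max_{\lambda\ge0,\ \|\lambda\|\le1}\lambda^Tm_N(w)=\min_{w\in\hat\cW}\|m_N(w)_+\|,
\end{equation}
a convex program. For pairs, the numerator in the game of Cohen, Olson and Fogarty (2020) is proportional to $\lambda^Tm(w)$ with $w\in[\ell,u]^I$. The constraint on $\bar w$ only removes options from the critic.

\subsection{Finite-sample bounds on the number of false findings}

Let $\cL$ be a list of $L$ outcomes, fixed in advance or chosen from a separate planning sample (Heller, Rosenbaum and Small, 2009). In the latter case, $I$ and $\cN$ refer to the analysis sample. Let $\hat\sigma_k^2=I^{-1}\sum_iY_{ik}^2$ and $\hat\sigma^2=L^{-1}\sum_{k\in\cL}\hat\sigma_k^2$. With $t=\log(5/\alpha)$, define for $A\subseteq\cL$
\[
\rho=L^{1/2}(\delta\hat\sigma+4uBt/I),\qquad
\hat V(A)=\max\{|N|:N\subseteq A,\ a(N)\le\rho\}.
\]
To choose the list after seeing all the data, take instead $t=\log(5K/\alpha)$ and define, for $A\subseteq\{1,\ldots,K\}$,
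\[
\rho_k=\delta\hat\sigma_k+4uBt/I,\qquad
\hat V_\infty(A)=\max_{w\in\hat\cW}|\{k\in A:m_k(w)\le\rho_k\}| .
\]
The second bound applies a Bonferroni correction under a common bias, as in Fogarty and Small (2016).

\begin{theorem}\label{valid}
Suppose \eqref{model} holds. With probability at least $1-\alpha$, $|\cN\cap A|\le\hat V(A)$ for all $A\subseteq\cL$. With probability at least $1-\alpha$, $|\cN\cap A|\le\hat V_\infty(A)$ for all $A\subseteq\{1,\ldots,K\}$.
\end{theorem}

In particular, take $\cL=\{1,\ldots,K\}$ and reject when $a(\cL)>\rho$. By Lemma~\ref{nulls}, this test has level $\alpha$ in finite samples for $\bigwedge_kH_k$, with no conditions on the outcomes. With $B=I^{1/3}$ and bounded fourth moments it also has asymptotic level $\alpha$ for $\bigwedge_k\bar H_k$, uniformly in $K$. These are the two guarantees sought in the first open problem.

\subsection{A bound from a single eigenvalue}

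A cruder bound needs no optimization. Let $\hat\Sigma$ be the sample covariance matrix, with divisor $I$, of the scores on $\cL$, and let $\hat\xi_1\ge\hat\xi_2\ge\cdots$ be its eigenvalues. Let $\bar Y_{(1)}\le\cdots\le\bar Y_{(L)}$ be the ordered mean scores. With $t=\log(5/\alpha)$ and $\delta<1/2$, let $\bar V$ be the largest $v\in\{0,\ldots,L\}$ such that
\begin{equation}\label{eig}
(1-2\delta)\sum_{j=1}^v\bar Y_{(j)}\le\{(\chi+u\delta)^{1/2}+\delta\}(v\hat\xi_1)^{1/2}+4uBtv/I .
\end{equation}
Set $\bar V=L$ if $\delta\ge1/2$.

\begin{proposition}\label{eigen}
If \eqref{model} holds, then $\pr(|\cN\cap\cL|\le\bar V)\ge1-\alpha$.
\end{proposition}

When all means are near $\tau$ and $I$ is large, $\bar V$ is about $\min(L,\chi\hat\xi_1/\tau^2)$. To explain many findings, a bias must induce correlation among them, and that correlation is visible. The underlying inequality between bounded weights, shifts in mean and eigenvalues appears in work on overlap (D'Amour et al., 2021) and on robust estimation (Steinhardt, Charikar and Valiant, 2018).

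\section{The Best Possible Bound}
\subsection{Explainable sets}

Now suppose the matched sets are identically distributed, with generic score vector $Y$ and $\mu=E(Y)$. Let $\cW_\Gamma$ be the set of functions $w=w(Y)$ with $\ell\le w\le u$ and $E(w)=1$. Call a set $N$ of outcomes \emph{explainable} at $\Gamma$ if a single $w\in\cW_\Gamma$ has $E(wY_k)\le0$ for every $k\in N$. Define
\[
V_\Gamma(A)=\max\{|N|:N\subseteq A\text{ is explainable at }\Gamma\}.
\]
Mean-one weights of this kind give sharp bounds for one outcome in a related sensitivity model (Dorn and Guo, 2023). The set of attainable vectors $E(wY)$ is a rescaled zonoid region (Koshevoy and Mosler, 1997).

To compare methods, call a distribution for independent pairs \emph{admissible} if it satisfies \eqref{model} and all potential treated-minus-control differences lie in $[-B,B]$. Let $V^\dagger(A)$ be any function, possibly randomized, of the treated and control responses in the $I$ pairs. Call it \emph{valid} if, under every admissible distribution, it is at least $|\{k\in A:\bar H_k\text{ is true}\}|$ with probability at least $1-\alpha$. The bounds of \S3 are valid.

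\subsection{Optimality under arbitrary dependence}

\begin{theorem}\label{optimal}
Let the matched sets be independent and identically distributed. For $\Gamma'>\Gamma$ put $\zeta=(\Gamma'-\Gamma)/\{\Gamma(\Gamma'-1)\}$, and let $\sigma^2=L^{-1}\sum_{k\in\cL}E(Y_k^2)$. Below, $C$ depends only on $\Gamma$ and $\alpha$.

(a) For pairs whose observed differences lie in $[-B,B]$, every valid bound satisfies $\pr\{V^\dagger(A)\ge V_\Gamma(A)\}\ge1-\alpha$.

(b) There is a random variable $D\ge0$ with $E(D)\le C(\sigma I^{-1/2}+B/I)$ such that, for all $A\subseteq\cL$, $\tau>0$ and $\Gamma'>\Gamma$,
\[
\hat V(A)\le V_{\Gamma'}(A)+|\{k\in A:\mu_k<\tau\}|+L\left(\frac{D}{\zeta\tau}\right)^2 .
\]

(c) If $\log(5K/\alpha)\le I$, there is a random variable $D_\infty\ge0$ with $E(D_\infty)\le CB\{\log(5K/\alpha)/I\}^{1/2}$ such that $\hat V_\infty(A)\le V_{\Gamma'}(A)$ for every $\Gamma'>\Gamma$ and every $A$ with $\min_{k\in A}\mu_k\ge D_\infty/\zeta$.
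\end{theorem}

Part (b) is the main point. The critic has $I$ weights to tune, and the list may contain far more than $I$ outcomes, dependent in any way. Even so, the excess false discovery proportion is of order $\sigma^2/(I\tau^2)$ when $B=O(\sigma I^{1/2})$, with no dependence on $L$. Part (c) removes the planning sample and the error term, at the price of a factor $\log K$ in sample size. A version of (a) for methods that treat the potential outcomes as fixed follows its proof.

\begin{corollary}\label{ds}
Consider any sequence of paired studies as in Theorem~\ref{optimal}(a), with $\mu_k\ge\tau$ on $\cL$ and $(\sigma I^{-1/2}+B/I)/\tau\to0$. Fix $q\in(0,1)$. If $\limsup V_{\Gamma'}(\cL)/L<q$ for some $\Gamma'>\Gamma$, then $\pr\{\hat V(\cL)\le qL\}\to1$. If $V_\Gamma(\cL)/L>q$, then $\pr\{V^\dagger(\cL)\le qL\}\le\alpha$ for every valid bound.
\end{corollary}

The design sensitivity of a claim is the bias at which the power to establish it collapses (Rosenbaum, 2004). For the claim that at most a fraction $q$ of the findings are false, $\hat V$ thus has the largest design sensitivity of all valid methods.

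\section{Design Sensitivity for Many Small Effects}
\subsection{A sharp threshold}

Consider pairs in the favorable situation, with an effect and no hidden bias:
\begin{equation}\label{sparse}
Y_{ik}=\tau\,1(k\in\cS)+\varepsilon_{ik},
\end{equation}
where $\cS$ is an unknown set of $s\ge1$ outcomes. The $\varepsilon_{ik}$ are independent draws from a fixed symmetric distribution with variance one and support in $[1-B,B-1]$. The bound $B$ is fixed, while $K$, $s$ and $\tau>0$ vary with $I$.

A selection rule reports a set $\hat\cL$ of findings. Call it valid if, under every admissible distribution, the probability is at most $\alpha$ that $\bar H_k$ is true for more than $q|\hat\cL|$ of the findings. With $\phi$ and $\Phi$ the standard normal density and distribution function, define
\[
b_\Gamma=\frac{\Gamma^2-1}{2\Gamma}\ \phi\left\{\Phi^{-1}\left(\frac{\Gamma}{1+\Gamma}\right)\right\}.
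\]

\begin{theorem}\label{threshold}
Fix $\Gamma>1$, $q\in(0,1)$ and $\eta>0$. In model \eqref{sparse}, suppose that $\tau\to0$, $s/K\to0$ and
\begin{equation}\label{classical}
I\tau^2\ge(2+\eta)\log(K/s).
\end{equation}

(a) If $\limsup qs\tau^2<b_\Gamma^2$, then every valid rule has $\limsup\pr(|\hat\cL|\ge r_I)\le\alpha$ for every sequence $r_I\to\infty$.

(b) If $\liminf qs\tau^2>b_\Gamma^2$, then a valid rule based on $\hat V$ has $|\hat\cL\,\triangle\,\cS|/s\to0$ in probability.

(c) If $\liminf qs\tau^2>\chi$, the same holds for a polynomial-time rule based on $\bar V$.
\end{theorem}

Condition \eqref{classical} is the usual boundary for recovering most of $\cS$ with normal errors and no hidden bias (Butucea et al., 2018). Once $qs\tau^2>b_\Gamma^2$, allowing for hidden bias requires nothing further, even in the constant. Yet because $\tau\to0$, any one of the findings can be explained by a bias tending to $1$. The rules in (b) and (c) screen outcomes in a planning sample and then certify the list. They use $\tau$ and $\eta$ for screening, but their validity does not depend on these being correct.

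Since $b_\Gamma^2\sim(\log\Gamma)/2$ as $\Gamma\to\infty$, the design sensitivity is $\exp[\{2+o(1)\}qs\tau^2]$ when $qs\tau^2$ is large. Table~\ref{tab} gives both thresholds.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
$\Gamma$ & 1.5 & 2 & 3 & 5 & 10\\
Any method, $b_\Gamma^2$ & 0.026 & 0.074 & 0.180 & 0.360 & 0.656\\
One eigenvalue, $\chi$ & 0.042 & 0.125 & 0.333 & 0.800 & 2.025
\end{tabular}
\caption{The value of $qs\tau^2$ above which a list of findings can be certified.}\label{tab}
\end{table}

With normal errors, protecting only against Fisher's sharp null cannot lower the required signal by more than a logarithmic factor.

\begin{proposition}\label{fisher}
Let the pair differences follow \eqref{sparse} with unclipped standard normal errors, and suppose $s\tau^2\le(\log\Gamma)^2/(9\log I)$. Their joint distribution is within total variation $o(1)$ of one that arises under \eqref{model} with no effect on any outcome.
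\end{proposition}

\subsection{The role of dependence}

The definition of $V_\Gamma$ applies to any integrable $Y$. If $Y$ is normal with covariance $\Sigma$, then
\[
\min_{w\in\cW_\Gamma}E(w\lambda^TY)=\lambda^T\mu-b_\Gamma(\lambda^T\Sigma\lambda)^{1/2}.
\]
By the minimax theorem, $N$ is explainable exactly when $\lambda^T\mu\le b_\Gamma(\lambda^T\Sigma\lambda)^{1/2}$ for all $\lambda\ge0$ supported on $N$. The chi-bar-squared form of the original game reappears as the price the critic must pay for $N$.

With unit variances, common effect $\tau$ and common correlation $r\ge0$, a set of $v$ outcomes is explainable exactly when $v\tau^2\le b_\Gamma^2\{1+(v-1)r\}$. Take $\tau=0.1$. A single outcome is explained by $\Gamma=1.3$. Among a thousand independent outcomes, even $\Gamma=10$ explains only $65$. If instead $r=0.14$, then $\Gamma=2$ explains them all. An elaborate theory helps when its predictions do not all load on one factor, and Theorem~\ref{optimal} shows that this can be judged from the data.

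\section{The Cost of Computation}
\subsection{Reduction to principal components}

The definition of $\hat V$ ranges over $2^L$ subsets, but only the leading principal components of the scores matter. Fix a resolution $\kappa>0$, and let $d$ be the number of eigenvalues of $\hat\Sigma$ that exceed $L\kappa^2/(\chi+u\delta)$.

\begin{theorem}\label{net}
We have $d\le(\chi+u\delta)\hat\sigma^2/\kappa^2$. From one eigendecomposition and at most
\[
\{1+2u\hat\sigma(d+1)^{1/2}/\kappa\}^{d+1}
\]
linear programs, one obtains bounds $\tilde V(A)\ge\hat V(A)$ for all $A\subseteq\cL$, each evaluated by one sort per program. They satisfy Theorem~\ref{optimal}(b) with $D+3\kappa$ in place of $D$.
\end{theorem}

Thus $\tilde V$ is valid in finite samples, and is nearly optimal when $\kappa$ is small relative to $\zeta\tau$. For fixed $\kappa$ and bounded $\hat\sigma$, the number of programs does not grow with $L$. If only a few eigenvalues are large, that number is polynomial in $1/\kappa$. A margin plays a similar role in learning half-spaces (Ben-David and Simon, 2000).

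\subsection{A barrier for every valid method}

Maximizing the number of satisfied linear inequalities is hard in general (Amaldi and Kann, 1995). One might hope that a different method could be as informative without solving such a problem. It cannot.

\begin{theorem}\label{hard}
Fix a rational $\Gamma>1$, $\alpha<1/2$ and $\eta\in(0,1)$. Take $B=2$, $I=K^6$ and $\cL=\{1,\ldots,K\}$. There is a family of paired studies, with constant effects and no hidden bias, over which $\pr\{\hat V(\cL)\le V_\Gamma(\cL)\}\to1$ uniformly as $K\to\infty$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no valid bound computable in randomized polynomial time satisfies
\[
\pr\{V^\dagger(\cL)\le K^{1-\eta}V_\Gamma(\cL)\}\ge2/3
\]
throughout this family for all large $K$.
\end{theorem}

\section{Discussion}

The results have limits. Validity holds for any number of controls, but the lower bounds concern pairs and methods that use only the responses. Apart from Proposition~\ref{fisher}, they concern methods valid for Neyman's hypotheses. A method that protects only the $H_k$, or that uses covariates, may certify more.

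Optimality is in terms of design sensitivity. Our finite-sample guarantees rest on concentration inequalities, and with few outcomes and moderate $I$ a chi-bar-squared test may well have more power. We have not examined finite-sample power by simulation.

The conclusions also concern lists. A list may be insensitive to a large bias while each entry remains sensitive to a small one, since the critic may choose which few entries to dispute.

Finally, Theorem~\ref{threshold} leaves a gap between $b_\Gamma^2$ and $\chi$. Their ratio tends to $2/\pi$ as $\Gamma\to1$ and to zero as $\Gamma\to\infty$. Theorem~\ref{hard} concerns the worst case, and whether the gap can be closed in polynomial time for independent outcomes is open.

\begin{center}\Large Supplementary Material\end{center}

\section{Proof of Main Results}

\subsection{Lemma~\ref{nulls} and two inequalities}

\begin{proof}[Proof of Lemma~\ref{nulls}]
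Summing over the values of $J_i$ gives
\[
\theta_k=\frac1{nI}\sum_i\frac1{n_i-1}\sum_{j\ne j'}E\{c_B(r_{Tijk}-r_{Cij'k})\}.
\]
Under $H_k$, replacing $r_{Tijk}$ by $r_{Cijk}$ cannot decrease the sum, and the result is zero because $c_B$ is odd. Without clipping, the expression equals $(nI)^{-1}\sum_{i,j}E(r_{Tijk}-r_{Cijk})$, which proves (ii). Since $|y-c_B(y)|\le y^4/B^3$, clipping changes it by at most $M_k/B^3$, which proves (iii).
\end{proof}

The next lemma is a vector form of the empirical Bernstein inequality of Maurer and Pontil (2009).

\begin{lemma}\label{bern}
Let $X_1,\ldots,X_I$ be independent vectors with $\|X_i\|\le a$, and let $Q=\sum_i\|X_i\|^2$. With probability at least $1-3e^{-t}$,
\[
\Big\|\sum_i\{X_i-E(X_i)\}\Big\|\le(2tQ)^{1/2}+10at/3 .
\]
\end{lemma}

\begin{proof}
Let $\nu=E(Q)$, which we may assume positive. The centered vectors have norm at most $2a$ and total second moment at most $\nu$. By Bernstein's inequality in Hilbert space (Pinelis, 1994, Theorem 3.4), the norm of their sum exceeds $y$ with probability at most $2\exp\{-y^2/(2\nu+4ay/3)\}$. This is at most $2e^{-t}$ for $y=(2t\nu)^{1/2}+4at/3$.

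The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $E\{e^{-\gamma(Q-\nu)}\}\le e^{\gamma^2a^2\nu/2}$ for $\gamma>0$. Hence $Q\ge\nu-a(2t\nu)^{1/2}$ with probability at least $1-e^{-t}$. On that event $\nu^{1/2}\le Q^{1/2}+a(2t)^{1/2}$. Substitute this into $y$.
\end{proof}

\begin{lemma}\label{cs}
Restrict all vectors to $\cL$, and let $\bar Y=I^{-1}\sum_iY_i$. For $w\in\hat\cW$ and any vector $\lambda$,
\[
[\lambda^T\{m(w)-\bar w\bar Y\}]^2\le(\chi+u\delta)\,\lambda^T\hat\Sigma\lambda .
\]
\end{lemma}

\begin{proof}
We have $m(w)-\bar w\bar Y=I^{-1}\sum_i(w_i-\bar w)(Y_i-\bar Y)$. The sample variance of numbers in $[\ell,u]$ is at most $(u-\bar w)(\bar w-\ell)$. This concave function of $\bar w$ equals $\chi$ at $1$, where its slope is at most $u$ in absolute value, so it is at most $\chi+u\delta$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Theorem~\ref{valid} and Proposition~\ref{eigen}}

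By Hoeffding's inequality, $\omega\in\hat\cW$ with probability at least $1-2e^{-t}$. Also, $t>3/2$ and $u\ge1$ give
\begin{equation}\label{slack}
\frac{10uBt}{3I}+\frac BI\le\frac{4uBt}{I}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{valid}]
Apply Lemma~\ref{bern} to the vectors $\omega_iY_i$ restricted to $\cL$, with $a=uBL^{1/2}$ and $Q\le u^2IL\hat\sigma^2$. By \eqref{slack}, with probability at least $1-5e^{-t}=1-\alpha$,
\[
\omega\in\hat\cW,\qquad \|m_\cL(\omega)-\theta_\cL\|\le\rho-L^{1/2}B/I .
\]
Since $\theta_k\le B/I$ on $\cN$, it follows that $a(\cN\cap A)\le\rho$ for every $A\subseteq\cL$.

For the second statement, apply Lemma~\ref{bern} to each outcome separately. With probability at least $1-(3K+2)e^{-t}\ge1-\alpha$, we have $\omega\in\hat\cW$ and $m_k(\omega)\le\rho_k$ for all $k\in\cN$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{eigen}]
Let $v=|\cN\cap\cL|$ and suppose $v\ge1$ and $\delta<1/2$. Put $x_i=\sum_{k\in\cN\cap\cL}Y_{ik}$. These have sample variance at most $v\hat\xi_1$ and mean $\bar x\ge\sum_{j\le v}\bar Y_{(j)}$. By Lemma~\ref{bern} and \eqref{slack}, with probability at least $1-\alpha$ w\-e have $\omega\in\hat\cW$ and
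\[
I^{-1}\sum_i\omega_ix_i\le\delta\{|\bar x|+(v\hat\xi_1)^{1/2}\}+4uBtv/I .
\]
If $\bar x\ge0$, Lemma~\ref{cs} bounds the left side below by $(1-\delta)\bar x-\{(\chi+u\delta)v\hat\xi_1\}^{1/2}$, and \eqref{eig} follows. If $\bar x<0$, then \eqref{eig} is immediate. In either case $v\le\bar V$.
\end{proof}

\subsection{Theorem~\ref{optimal}}

Put $p=\Gamma/(1+\Gamma)$. For every $n$ we have $p\ell+(1-p)u=1$, and for pairs $\ell=1/(2p)$ and $u=1/\{2(1-p)\}$.

\begin{lemma}\label{realize}
Let $P$ be a distribution for the treated and control responses $O$ of a pair, with differences $Y$ in $[-B,B]^K$, and let $w\in\cW_\Gamma$. There is an admissible distribution under which $O\sim P$ and the average treatment effect is $E_P(wY)$.
\end{lemma}

\begin{proof}
Write $w=\ell g+u(1-g)$ with $0\le g\le1$. Then $E_P(g)=p$, so $dP_1=g\,dP/p$ and $dP_2=(1-g)\,dP/(1-p)$ define probability distributions. Draw $(r_{Ti1},r_{Ci2})$ from $P_1$ and $(r_{Ti2},r_{Ci1})$ from $P_2$, and treat the first individual with probability $p$. Model \eqref{model} holds, and $O$ has distribution $pP_1+(1-p)P_2=P$. The average effect is $\{E_{P_1}(Y)+E_{P_2}(Y)\}/2=E_P(wY)$.
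\end{proof}

\begin{lemma}\label{stretch}
If $w\in\cW_\Gamma$, then $w'=(w-\zeta)/(1-\zeta)$ belongs to $\cW_{\Gamma'}$, and $E(w'Y_k)=\{E(wY_k)-\zeta\mu_k\}/(1-\zeta)$.
\end{lemma}

\begin{proof}
Clearly $E(w')=1$ and $w'-1=(w-1)/(1-\zeta)$. Since $1-\zeta=(1-1/\Gamma)/(1-1/\Gamma')$,
\[
\frac{1-\ell}{1-\zeta}=\frac{n-1}n\Big(1-\frac1{\Gamma'}\Big),\qquad
\frac{u-1}{1-\zeta}=\frac{n-1}n\,\Gamma\Big(1-\frac1{\Gamma'}\Big)\le\frac{n-1}n(\Gamma'-1).
\]
These are the required bounds at $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
(a) Apply Lemma~\ref{realize} to a weight attaining $V_\Gamma(A)$. Under the resulting distribution, at least $V_\Gamma(A)$ of the hypotheses $\bar H_k$ in $A$ are true. The data have the same distribution as before, so validity gives the claim.

(b) Restrict all vectors to $\cL$. The set $\cZ=\{E(wY):w\in\cW_\Gamma\}$ is convex, and it is compact because $\cW_\Gamma$ is weakly compact in $L^2$. Let $\Delta$ be the largest distance from a point $m(w)$, $w\in\hat\cW$, to $\cZ$. In terms of support functions,
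\[
\Delta=\sup_{\|\lambda\|\le1}\{\hat h(\lambda)-h(\lambda)\},\qquad
\hat h(\lambda)=\max_{w\in\hat\cW}\lambda^Tm(w),\quad h(\lambda)=\max_{z\in\cZ}\lambda^Tz .
\]
Let $\psi(x)=\max(\ell x,ux)$, and let $c_\lambda$ be a $p$-quantile of $\lambda^TY$. The maximum defining $h$ is attained by putting weight $u$ above $c_\lambda$ and weight $\ell$ below it, with the weight on any tie chosen to make the mean one. Hence
\[
h(\lambda)=c_\lambda+E\psi(\lambda^TY-c_\lambda),\qquad
\hat h(\lambda)\le c_\lambda+\delta|c_\lambda|+I^{-1}\sum_i\psi(\lambda^TY_i-c_\lambda).
\]
By Markov's inequality, $|c_\lambda|\le c_0=\sigma\{(1+\Gamma)L\}^{1/2}$. Therefore
\[
\Delta\le\delta c_0+\sup_{\|\lambda\|\le1,\ |c|\le c_0}\Big\{I^{-1}\sum_i\psi(\lambda^TY_i-c)-E\psi(\lambda^TY-c)\Big\}.
\]
The function $\psi$ is $u$-Lipschitz and vanishes at zero. Let $e_i$ be independent random signs. By symmetrization and the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12), the expected supremum is at most
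\begin{equation}\label{contract}
\frac{4u}I\Big\{E\Big\|\sum_ie_iY_i\Big\|+c_0\,E\Big|\sum_ie_i\Big|\Big\}\le4u(\sigma L^{1/2}+c_0)I^{-1/2}.
\end{equation}
Set $D=(\rho+\Delta)/L^{1/2}$. Since $E(\hat\sigma)\le\sigma$ and $u\le\Gamma$, the stated bound on $E(D)$ follows.

Now let $N\subseteq A$ have $a(N)\le\rho$. Then some $w\in\cW_\Gamma$ has $z=E(wY)$ with $\|(z_N)_+\|\le L^{1/2}D$. At most $LD^2/(\zeta\tau)^2$ members of $N$ have $z_k>\zeta\tau$. Remove them, along with those having $\mu_k<\tau$. Every remaining member has $z_k\le\zeta\mu_k$, so by Lemma~\ref{stretch} the remaining set is explainable at $\Gamma'$.

(c) Repeat the argument for all $K$ outcomes, measuring distance in the maximum norm. The vector $\lambda$ now ranges over the unit $\ell_1$ ball, and we may take $c_0=B$. In \eqref{contract}, use $E\max_k|\sum_ie_iY_{ik}|\le B\{2I\log(2K)\}^{1/2}$. Calling the resulting distance $\Delta_\infty$, the variable $D_\infty=\max_k\rho_k+\Delta_\infty$ has the stated expectation bound. If $m_k(w)\le\rho_k$ on $N\subseteq A$, then some $z\in\cZ$ has $z_k\le D_\infty\le\zeta\mu_k$ on $N$. Lemma~\ref{stretch} completes the proof.
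\end{proof}

Corollary~\ref{ds} follows from (a) and (b), because $D/\tau\to0$ in probability.

A version of (a) also holds for bounds that are valid conditionally on the potential outcomes, with $\bar H_k$ referring to sample averages. Suppose $\mu_k\ge\tau$ on $\cL$. Take $1<\Gamma''<\Gamma$, and compute $\zeta$ for the pair $(\Gamma'',\Gamma)$. Lemmas~\ref{realize} and~\ref{stretch} give an admissible distribution, matching the data, in which $V_{\Gamma''}(\cL)$ outcomes have mean effect at most $-\zeta\tau$. The average effect within a pair has second moment at most $uE(Y_k^2)$. By Chebyshev's inequality, the expected number of these outcomes with a positive sample average effect is at most $uL\sigma^2/(I\zeta^2\tau^2)$. Under the conditions of Corollary~\ref{ds}, such a bound is therefore at least $V_{\Gamma''}(\cL)-o(L)$ with probability at least $1-\alpha-o(1)$.

\subsection{Theorem~\ref{threshold} and Proposition~\ref{fisher}}

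\begin{lemma}\label{budget}
In model \eqref{sparse}, fix $c>0$ and let $\tau$ be sufficiently small. A set $N\subseteq\cS$ is not explainable at $\Gamma$ if $|N|\tau^2\ge b_\Gamma^2+c$. If $|N|\tau^2\le b_\Gamma^2-c$, then $N\cup\cS^c$ is explainable.
\end{lemma}

\begin{proof}
Let $v=|N|\ge1$; the empty set is handled by $w=1$. Let $G_v=v^{-1/2}\sum_{k\in N}\varepsilon_k$ and $\beta_v=\max_{w\in\cW_\Gamma}E(-wG_v)$. If $N$ is explainable, summing over $k\in N$ gives $v^{1/2}\tau\le\beta_v$.

Conversely, suppose $v^{1/2}\tau\le\beta_v$. By conditioning, a maximizing $w$ may be taken to be a function of $G_v$. By exchangeability the values $E(wY_k)$, $k\in N$, are equal, and hence non-positive. By independence $E(wY_k)=0$ for $k\notin\cS$. So $N\cup\cS^c$ is explainable.

Each $\beta_v$ is positive. For a standard normal variable the corresponding maximum is $(u-\ell)\phi\{\Phi^{-1}(p)\}=b_\Gamma$. Given any coupling of $G_v$ with such a variable, a weight for one yields a weight for the other by conditional expectation. Hence $|\beta_v-b_\Gamma|$ is at most $u$ times the Wasserstein-1 distance between their laws, and this tends to zero by the central limit theorem and uniform integrability. Both claims follow for large $v$. For bounded $v$ we have $v\tau^2\to0$, and they follow from $\beta_v>0$.
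\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
(a) Choose $q'\in(q,1)$ with $\limsup q's\tau^2<b_\Gamma^2$, and let $v=\lceil q's\rceil$. By Lemma~\ref{budget}, eventually $N\cup\cS^c$ is explainable for every $N\subseteq\cS$ of size $v$. Lemma~\ref{realize} and validity then give, under \eqref{sparse},
\[
\pr\{|\hat\cL\cap(N\cup\cS^c)|>q|\hat\cL|\}\le\alpha .
\]
Draw $N$ uniformly and independently of $\hat\cL$. Given $\hat\cL$, the count on the left is a constant plus a hypergeometric variable. Its mean is at least $q'|\hat\cL|$ and its variance is at most $|\hat\cL|/4$. By Chebyshev's inequality,
\[
\pr(|\hat\cL|\ge r_I)\Big\{1-\frac1{4(q'-q)^2r_I}\Big\}\le\alpha .
\]

(b) Fix $f\in(0,1)$ with $(1-f)^3(2+\eta)>2$. Use $I_1=\lceil(1-f)I\rceil$ pairs for planning, and let $\cL$ contain the outcomes whose planning mean is at least $(1-f)\tau$. Compute $\hat V(\cL)$ on the remaining pairs. Report $\cL$ if $\hat V(\cL)\le qL$, and otherwise report nothing. This rule is valid by Lemma~\ref{nulls} and Theorem~\ref{valid}, applied conditionally on the planning sample.

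Condition \eqref{classical} implies $I\tau^2\to\infty$. Bernstein's and Chebyshev's inequalities give
\[
E|\cL\setminus\cS|\le K\exp\Big\{-\frac{(1-f)^3I\tau^2}{2+o(1)}\Big\}=o(s),\qquad
E|\cS\setminus\cL|\le\frac{s}{I_1f^2\tau^2}=o(s).
\]
In particular $L/s\to1$ in probability. By continuity, choose $\Gamma'>\Gamma$ with $\liminf qs\tau^2>b_{\Gamma'}^2$. Lemma~\ref{budget} gives $\limsup V_{\Gamma'}(\cS)/s<q$. Conditionally on the planning sample $\sigma$ is bounded, so $D/\tau\to0$ in probability. Theorem~\ref{optimal}(b) yields
\[
\hat V(\cL)\le V_{\Gamma'}(\cS)+2|\cL\setminus\cS|+o_p(s).
\]
Thus $\cL$ is reported with probability tending to one.

(c) Use the same rule with $\bar V$ in place of $\hat V$. It is valid by Proposition~\ref{eigen}. In the analysis sample, the errors on $\cL$ form a matrix with independent, isotropic, uniformly sub-Gaussian rows. Hence $\hat\xi_1^{1/2}\le1+O_p\{(L/I)^{1/2}\}$ (Vershynin, 2018, Theorem 4.6.1). The absolute mean errors on $\cL$ sum to $O_p(sI^{-1/2})=o_p(s\tau)$. Uniformly over $qL<v\le L$, the left side of \eqref{eig} is therefore at least $\{1-o_p(1)\}v\tau$, and the right side is at most $\{\chi^{1/2}+o(1)\}v^{1/2}+o_p(v\tau)$. Since $\liminf qs\tau^2>\chi$, with probability tending to one \eqref{eig} fails for all such $v$.
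\end{proof}

\begin{proof}[Proof of Proposition~\ref{fisher}]
The density of $Y$ has likelihood ratio $\exp(2\tau\sum_{k\in\cS}y_k)$ between $y$ and $-y$. Let $g$ be the density of $Y$ conditioned on the symmetric event that this ratio lies in $[1/\Gamma,\Gamma]$. The log ratio is normal with mean $2s\tau^2$ and variance $4s\tau^2$. The complementary event thus has probability at most $2\exp[-\{9/8-o(1)\}\log I]=o(1/I)$, and conditioning all $I$ pairs changes their law by $o(1)$.

Draw $y$ from $g$, and give the two individuals responses $y/2$ and $-y/2$ whether treated or not. Treat the first with probability $g(y)/\{g(y)+g(-y)\}$. Model \eqref{model} holds, there is no effect, and the observed difference has density $g$.
\end{proof}

\subsection{Theorems~\ref{net} and~\ref{hard}}

\begin{proof}[Proof of Theorem~\ref{net}]
The bound on $d$ follows from $\mathrm{tr}(\hat\Sigma)\le L\hat\sigma^2$. Let $\Pi$ be the projection onto the span of $\bar Y$ and the leading $d$ eigenvectors, which has dimension at most $d+1$. For $w\in\hat\cW$, Lemma~\ref{cs} gives $\|m(w)-\Pi m(w)\|\le\kappa L^{1/2}$. Also $\|m(w)\|\le u\hat\sigma L^{1/2}$.

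Cover the ball of radius $u\hat\sigma L^{1/2}$ in the range of $\Pi$ by cubes of side $\kappa\{L/(d+1)\}^{1/2}$. The stated number of cubes suffices. For each cube, a linear program finds a $w\in\hat\cW$ with $\Pi m(w)$ in the cube, or shows that there is none. Let $\mathcal X$ collect the resulting vectors $m(w)$. Every attainable $m(w)$ lies within $3\kappa L^{1/2}$ of a member of $\mathcal X$. Define
\[
\tilde V(A)=\max_{x\in\mathcal X}\ \max\{|N|:N\subseteq A,\ \|(x_N)_+\|\le\rho+3\kappa L^{1/2}\}.
\]
The inner maximum is found by sorting. The covering property gives $\tilde V\ge\hat V$. Every set counted by $\tilde V$ has $a(N)\le\rho+3\kappa L^{1/2}$, so the proof of Theorem~\ref{optimal}(b) applies with $D+3\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Take a graph on $K$ vertices with $M\ge1$ edges and degrees $d_k$, and put $\pi=(1-p)/(2M)$. For each ordered pair $(j,k)$ of adjacent vertices, let $\varepsilon=1_j-1_k$ with probability $\pi$, where $1_j$ is the $j$th coordinate vector. Otherwise let $\varepsilon=0$. Set $\mu_k=\pi(u-\ell)d_k\le1/4$ and $Y=\mu+\varepsilon$. As $\varepsilon$ is symmetric, this arises from control responses $\pm\varepsilon/2$, constant effect $\mu$ and random assignment.

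For $w\in\cW_\Gamma$, write $w_{jk}$ for its value when $\varepsilon=1_j-1_k$. Then
\begin{equation}\label{graph}
E(wY_j)=\pi\sum_{k\text{ adjacent to }j}(u-\ell+w_{jk}-w_{kj}),
\end{equation}
and every summand is non-negative. If $j$ and $k$ are adjacent, then
\begin{equation}\label{gap}
E(wY_j)+E(wY_k)\ge2\pi(u-\ell)\ge c/K^2
\end{equation}
for some $c=c(\Gamma)>0$. So every explainable set is an independent set of the graph.

Conversely, let $N$ be an independent set. For $j\in N$ and $k$ adjacent to $j$, set $w_{jk}=\ell$ and $w_{kj}=u$. Each of these two values is assigned probability at most $(1-p)/2$. Because $p\ell+(1-p)u=1$, a constant in $[\ell,u]$ on the remaining event makes $E(w)=1$. By \eqref{graph}, $N$ is explainable. Hence $V_\Gamma(\cL)$ is the independence number of the graph.

In the proof of Theorem~\ref{optimal}(b), every $N$ with $a(N)\le\rho$ has $\|(z_N)_+\|\le K^{1/2}D$ for some $z\in\cZ$. With $I=K^6$ we have $E(K^{1/2}D)=O(K^{-5/2})$, uniformly over graphs. By \eqref{gap}, with probability tending to one all such $N$ are independent sets. This proves the first claim.

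Suppose a valid polynomial-time bound had the stated accuracy. Given a graph, we can simulate the study in randomized polynomial time, up to negligible error. The bound is at least the independence number with probability at least $1-\alpha>1/2$, by Theorem~\ref{optimal}(a). It is at most $K^{1-\eta}$ times that number with probability at least $2/3$. The median of repeated runs then approximates the independence number within a factor $K^{1-\eta}$ with high probability. That approximation problem is NP-hard (Zuckerman, 2007, applied to the complementary graph), so $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amaldi, E. and Kann, V. (1995). The complexity and approximability of finding maximum feasible subsystems of linear relations. \emph{Theoret. Comput. Sci.} 147, 181--210.

Bekerman, W., Mehta, A., Hasson, R. E., Robinson, L. E., Small, D. S. and Fogarty, C. B. (2026). Powerful multivariate sensitivity analysis via sample splitting in an observational study of the effects of poverty on cardiovascular disease risk factors. arXiv:2606.04416.

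Ben-David, S. and Simon, H. U. (2000). Efficient learning of linear perceptrons. \emph{Adv. Neural Inf. Process. Syst.} 13.

Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. \emph{Ann. Statist.} 46, 1837--1875.

Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{J. R. Statist. Soc. B} 85, 1471--1491.

Cochran, W. G. (1965). The planning of observational studies of human populations. \emph{J. R. Statist. Soc. A} 128, 234--266.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Statist. Soc. B} 84, 295--320.

Cohen, P. L., Olson, M. A. and Fogarty, C. B. (2020). Multivariate one-sided testing in matched observational studies as an adversarial game. \emph{Biometrika} 107, 809--825. arXiv:1812.07728.

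D'Amour, A., Ding, P., Feller, A., Lei, L. and Sekhon, J. (2021). Overlap in observational studies with high-dimensional covariates. \emph{J. Econometrics} 221, 644--654.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{J. Am. Statist. Assoc.} 118, 2645--2657.

Fogarty, C. B. (2020). Studentized sensitivity analysis for the sample average treatment effect in paired observational studies. \emph{J. Am. Statist. Assoc.} 115, 1518--1530.

Fogarty, C. B. (2023). Testing weak nulls in matched observational studies. \emph{Biometrics} 79, 2196--2207.

Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.

Fogarty, C. B. and Small, D. S. (2016). Sensitivity analysis for multiple comparisons in matched observational studies through quadratically constrained linear programming. \emph{J. Am. Statist. Assoc.} 111, 1820--1830.

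Frazier, A., Heng, S. and Zhou, W. (2026). Confounding heterogeneity in multivariate sensitivity analysis for observational studies. arXiv:2611.23568.

Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. \emph{Statist. Sci.} 26, 584--597.

Heller, R., Rosenbaum, P. R. and Small, D. S. (2009). Split samples and design sensitivity in observational studies. \emph{J. Am. Statist. Assoc.} 104, 1090--1101.

Karmakar, B. and Small, D. S. (2020). Assessment of the extent of corroboration of an elaborate theory of a causal hypothesis using partial conjunctions of evidence factors. \emph{Ann. Statist.} 48, 3283--3311.

Koshevoy, G. and Mosler, K. (1997). Zonoid trimming for multivariate distributions. \emph{Ann. Statist.} 25, 1998--2017.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Lin, M. and Fogarty, C. B. (2025). Simultaneous inference for false discovery proportions under sensitivity models for observational studies. Preprint.

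Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. \emph{Proc. 22nd Conf. Learning Theory}.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.

Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.

Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \emph{Biometrika} 91, 153--164.

Steinhardt, J., Charikar, M. and Valiant, G. (2018). Resilience: a criterion for learning in the presence of arbitrary outliers. \emph{Proc. 9th Innovations in Theoretical Computer Science Conf.}

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Wang, J., Zhao, Q., Hastie, T. and Owen, A. B. (2017). Confounder adjustment in multiple hypothesis testing. \emph{Ann. Statist.} 45, 1863--1894.

Zheng, J., Wu, J., D'Amour, A. and Franks, A. (2024). Sensitivity to unobserved confounding in studies with factor-structured outcomes. \emph{J. Am. Statist. Assoc.} 119, 2026--2037.

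Zuckerman, D. (2007). Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory Comput.} 3, 103--128.

\endgroup
\end{document}
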